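\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Id}{\mathbf 1}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of the Dressing Method\\[2mm] for the Degasperis-Procesi Solitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A bounded smooth solution of the Degasperis-Procesi equation with positive momentum is shown to arise from the zero solution by a rational dressing factor if and only if it is one of Matsuno's $N$-solitons. Nothing is assumed about the position, order or rank of the poles, or about decay. The $N$-soliton factor is found in closed form, and every other factor differs from it by a symmetry of the zero solution. This answers a question of Constantin and Ivanov.
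\end{abstract}

\section{Introduction}

Constantin and Ivanov \cite{CI}, building on the inverse scattering transform of \cite{CIL}, applied the dressing method \cite{ZS,Mi} to the Degasperis-Procesi (DP) equation. They computed the one- and two-soliton solutions from dressing factors with real simple poles and rank one residues, and asked whether factors of this kind give all the solitons of the equation. As possible sources of new solitons they listed residues of higher rank, orbits of six poles, and pairs of complex conjugate poles. They also asked whether a dressed solution whose change of variables loses monotonicity could be a DP solution before and after a breaking time. These two questions are the subject of this paper.

The $N$-soliton formula is due to Matsuno \cite{M1,M2}. It was rederived with pfaffians in \cite{FMO} and with Darboux transformations in \cite{LWK}. The same algebraic methods also produce loop solitons \cite{SS} and, for the associated equation in the reciprocal variable, several kinds of singular and merging waves \cite{RS}. In the Riemann-Hilbert approach the poles are taken to be generic \cite{BMS,ZWF}, and it was conjectured in \cite{BMS} that for global solutions they correspond to real wave numbers in $(0,1)$. To our knowledge, none of this work determines which of all the dressed solutions are regular.

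The equation, found in \cite{DP} and shown to be integrable in \cite{DHH}, is
\begin{equation}\tag{DP}\label{DP}
u_t-u_{txx}+3\kappa u_x+4uu_x-3u_xu_{xx}-uu_{xxx}=0,\qquad \kappa>0 .
\end{equation}
It is a model for shallow water waves of moderate amplitude \cite{CL}. We consider real $C^\infty$ solutions with positive momentum,
$$q=u-u_{xx}+\kappa>0 .$$
Our main result, Theorem \ref{main}, is that \emph{a bounded solution in this class, defined for all $x$ on some time interval, has a rational dressing factor if and only if it is an $N$-soliton}. Unlike \cite{CI}, we do not assume decay, so periodic, step-like and algebraically decaying waves are covered by the statement. Theorem \ref{instant} shows that regularity at a single instant already forces the $N$-soliton form, which rules out the breaking scenario.

The main tool is an invariant cone for the spectral problem at complex values of the spectral parameter. It is related to the total positivity used for the cubic string in \cite{LS} and to the monotonicity of cyclic feedback systems \cite{MS}. It takes the place that self-adjointness and Herglotz functions have in the theory of reflectionless Schr\"odinger operators \cite{Mar}.

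Section 2 collects the facts we need about the spectral problem. Section 3 constructs the $N$-soliton dressing factor and then proves the classification. Section 4 discusses its consequences and limits.

\section{Spectral problem}

\subsection{Lax pair}

With $r=(q/\kappa)^{1/3}$, equation \eqref{DP} reads $r_t+(ur)_x=0$. Hence $dy=r\,dx-ur\,dt$ defines a variable $y$ up to a constant, and the inverse map $x=X(y,t)$ satisfies $X_y=1/r$, $X_t=u$. The Lax pair \cite{DHH} is
\begin{equation}\label{laxx}
\phi_{xxx}-\phi_x=zr^3\phi,\qquad \phi_t+u\phi_x-u_x\phi=\frac{\kappa}{z}\Big(\phi_{xx}-\frac23\phi\Big),\qquad z=\lambda^3 .
\end{equation}
We pass to the variables $(y,t)$, write $\p$ or a prime for $\p_y$, and put
$$E=(e^X)',\qquad h=E'/E,\qquad U=2h'-h^2 .$$
For $f=r\phi$ the pair \eqref{laxx} becomes
\begin{equation}\label{lax}
\cL f=zf,\qquad f_t=\frac{\kappa}{z}\Big(\cM-\frac23\Big)f,
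\end{equation}
$$\cL=(\p-h)\p(\p+h)=\p^3+U\p+\tfrac12U',\qquad \cM=r\,\p_x^2\,r^{-1}=r^2\Big(\p^2-\frac{r'}{r}\p-\Big(\frac{r'}{r}\Big)'\Big).$$
To any function $f$ we attach the vector $\mathbf f=(f_1,f_2,f_3)=(f,\,(\p+h)f,\,\p(\p+h)f)$. Then $\cL f=zf$ is the cyclic system
\begin{equation}\label{cyc}
f_1'=-hf_1+f_2,\qquad f_2'=f_3,\qquad f_3'=hf_3+zf_1 .
\end{equation}
The column $\psi=(\lambda^2f_1,\lambda f_2,f_3)^T$ satisfies the matrix Lax pair of \cite{CI},
$$\psi_y=L\psi,\qquad \psi_t=M\psi,\qquad L=\begin{pmatrix}-h&\lambda&0\\0&0&\lambda\\ \lambda&0&h\end{pmatrix}.$$
Of $M$ we only need that it is a Laurent polynomial in $\lambda$ with $M_{13}=\kappa r^2/\lambda$.

\subsection{Automorphisms and reductions}

Let $\omega=e^{2\pi i/3}$ and $C=\mathrm{diag}(1,\omega,\omega^2)$, and let $\Gamma$ be the antidiagonal matrix of ones. Put $g^\sharp(\lambda)=\Gamma g(-\lambda)^T\Gamma$, so that $L^\sharp=-L$. The reductions imposed on a dressing factor in \cite{CI} are
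\begin{equation}\label{red}
C^{-1}g(\omega^2\lambda)C=g(\lambda),\qquad \overline{g(\bar\lambda)}=g(\lambda),\qquad g^\sharp g=\Id .
\end{equation}
We shall verify them for the solitons, but we do not assume them in the classification.

In scalar form the last symmetry says that $\cL$ is formally skew-adjoint. More precisely,
\begin{equation}\label{B}
B(F,G):=F_3G_1-F_2G_2+F_1G_3\qquad\text{satisfies}\qquad B(F,G)'=G\,\cL F+F\,\cL G .
\end{equation}

\subsection{Diagonalisation}

For $u=0$ we have $h=r=1$. The Lax matrices are then constant, and we denote them by $L_0$ and $M_0=\kappa\lambda^{-3}(L_0^2-\frac23)$. Also $\cL_0=\p^3-\p$. The eigenvalues of $L_0$, called $\Lambda$ in \cite{CI}, are the roots $k$ of
$$z(k):=k^3-k=\lambda^3 .$$
The right and left eigenvectors are
$$v(k)=\big(\lambda^2,\ \lambda(k+1),\ k(k+1)\big)^T,\qquad \ell(k)=\big(k(k-1),\ \lambda(k-1),\ \lambda^2\big),\qquad \ell(k)v(k)=\lambda^2(3k^2-1).$$
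The column $e^{\Theta(k)}v(k)$ solves the Lax pair of the zero solution, where
$$\Theta(k)=ky+\kappa t\,(k^2-\tfrac23)/z(k).$$

Let $s=1/\sqrt3$ and
$$\Omega=\{k:\ \re k>0,\ \im k>0,\ 3(\re k)^2-(\im k)^2>1\}.$$
Its boundary consists of $[s,\infty)$ and an arc of a hyperbola, which meet at a right angle at $s$. Since $\im z=\im k\,(3(\re k)^2-(\im k)^2-1)$, the set $\Omega$ is one of the three components of $\{\im z(k)>0\}$, and $z$ maps it conformally onto the upper half-plane. Distinct roots $k,l$ of the same equation satisfy $k^2+kl+l^2=1$. If their real parts agree, this forces $l=\bar k$, so that $z$ is real. The order of the real parts is therefore constant on $\Omega$. Taking $k$ large, we see that \emph{each $k\in\Omega$ has a larger real part than the other two roots}.

For real $z<0$ one root is less than $-1$. Put $z_c=2/(3\sqrt3)$. If $z<-z_c$, the other two roots are complex conjugate and one of them lies on $\p\Omega$. If $z=-z_c$, both equal $s$. If $-z_c<z<0$, they form a pair $0<a<s<b<1$, which is parametrised by $\nu=b-a\in(0,1)$:
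\begin{equation}\label{ab}
a=\sqrt{\tfrac{4-\nu^2}{12}}-\tfrac\nu2,\qquad b=\sqrt{\tfrac{4-\nu^2}{12}}+\tfrac\nu2,\qquad z=-ab(a+b).
\end{equation}
Here $a$ decreases and $b$ increases with $\nu$. Since $3ab=1-\nu^2$,
\begin{equation}\label{phase}
\Theta(b)-\Theta(a)=\Theta(-a)-\Theta(-b)=\nu\Big(y-\frac{3\kappa t}{1-\nu^2}\Big).
\end{equation}

\section{Dressing method}

By a \emph{rational dressing factor} we mean a matrix $g=P(y,t,\lambda)/d(\lambda)$, not identically zero, such that
\begin{equation}\label{dress}
g_y=Lg-gL_0,\qquad g_t=Mg-gM_0 .
\end{equation}
Here $P$ is a matrix polynomial in $\lambda$ with smooth coefficients and $d$ is a scalar polynomial. The equations say that $g$ maps solutions of the Lax pair of $u=0$ to solutions of the Lax pair of $u$. All the factors proposed in \cite{CI} are of this kind. Those which do not change the zero solution are easily described.

\begin{lemma}\label{vac}
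If $K(y,\lambda)$ is rational in $\lambda$ and $K_y=[L_0,K]$, then $K$ is independent of $y$ and commutes with $L_0$ and $M_0$.
\end{lemma}

\begin{proof}
In the eigenbasis of $L_0$ the entries of $K$ are algebraic functions of $\lambda$. A shift of $y$ by $\varepsilon\neq0$ multiplies an off-diagonal entry by $e^{(k-l)\varepsilon}$, where $k\ne l$ are eigenvalues. This factor is not algebraic in $\lambda$, so the off-diagonal entries vanish.
\end{proof}

\subsection{$N$-soliton solution}\label{sol}

Fix $0<\nu_1<\dots<\nu_N<1$ and real $y_1,\dots,y_N$, and let $a_j,b_j$ be given by \eqref{ab}. Put
$$\xi_j=\nu_j\Big(y-\frac{3\kappa t}{1-\nu_j^2}-y_j\Big),\qquad \rho_j(k)=\frac{(k-b_j)(k+a_j)}{(k+b_j)(k-a_j)},\qquad \delta_{ij}=\frac{\rho_j(b_i)}{\rho_j(a_i)}\quad(i\neq j).$$
The monotonicity of $a$ and $b$ gives $\delta_{ij}=\delta_{ji}>0$. Also $\rho_j(1)>0$ and $\rho_j(0)=\rho_j(\infty)=1$. Define
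\begin{equation}\label{X}
\tau(k)=\sum_{\mathcal I\subset\{1,\dots,N\}}\ \prod_{i<j\in\mathcal I}\delta_{ij}\prod_{j\in\mathcal I}\rho_j(k)e^{\xi_j},\qquad X=y+\ln\frac{\tau(1)}{\tau(0)},\qquad u(X,t)=X_t .
\end{equation}
This is Matsuno's $N$-soliton \cite{M2}. We use the same name when a constant is added to $X$, and we allow $N=0$.

That \eqref{X} solves \eqref{DP} is known. We derive it here together with its dressing factor, because the classification needs the eigenfunctions. The derivation uses the BKP wave function \cite{DJKM} and Krichever's uniqueness argument \cite{Kr}.

\begin{theorem}\label{Nsol}
In \eqref{X}, $X_y>0$ and $X(\cdot,t)$ maps $\R$ onto $\R$. The function $u$ solves \eqref{DP}, with $q>0$, and is of Schwartz class in $x$. It has a dressing factor
\begin{equation}\label{gN}
g_N=\Id+\frac13\sum_{j=1}^N\sum_{m=0}^2\frac{C^{-m}\mathcal A_jC^m}{\omega^{2m}\lambda-\lambda_j},\qquad \lambda_j=\big(a_jb_j(a_j+b_j)\big)^{1/3},
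\end{equation}
with rank one residues $\mathcal A_j$. This factor satisfies \eqref{red} and is given explicitly by \eqref{gexp} below.
\end{theorem}

\begin{proof}
\emph{Residue relations.} We have $\rho_j(b_j)=\rho_j(-a_j)=0$, $\delta_{ij}\rho_i(a_j)=\rho_i(b_j)$ and $\delta_{ij}\rho_i(-b_j)=\rho_i(-a_j)$. Separating the subsets $\mathcal I$ that contain $j$, we find
$$\Res_{a_j}\tau=\big(\Res_{a_j}\rho_j\big)e^{\xi_j}\tau(b_j),\qquad \Res_{-b_j}\tau=\big(\Res_{-b_j}\rho_j\big)e^{\xi_j}\tau(-a_j).$$
By \eqref{phase}, the function $w=e^{\Theta(k)}\tau(k)/\tau(0)$ therefore satisfies
\begin{equation}\label{res}
\Res_{k=a_j}w=c_j\,w(b_j),\qquad \Res_{k=-b_j}w=\tilde c_j\,w(-a_j).
\end{equation}
Here $c_j,\tilde c_j$ are $e^{-\nu_jy_j}$ times non-zero real constants that depend only on $\nu_j$. In each relation $z$ has the same non-zero value at the two points. So the relations are preserved by $\p_y$, by $\p_t$, and by multiplication by $z^{\pm1}$ or by a function of $(y,t)$.

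We use the following uniqueness property. \emph{Let $\Phi$ be continuous in $(y,t)$ and satisfy relations of the form \eqref{res}. Suppose that $e^{-\Theta}\Phi$ is rational in $k$, vanishes at infinity, and has only simple poles at the points $a_j,-b_j$. Then $\Phi=0$.} Indeed, the $2N$ residues solve a homogeneous linear system. Its determinant is analytic in $y$ and tends to $1$ as $y\to-\infty$, so it is non-zero on a dense set.

\emph{The equation in $y$.} Since $e^{-\Theta}w=1+O(1/k)$, we can choose functions $\alpha_0,\alpha_1$ of $(y,t)$ such that $(\p^3+\alpha_1\p+\alpha_0-z)w=e^\Theta O(1/k)$. By uniqueness this expression is zero. The factor of $w$ that depends only on $t$ and $k$ can be dropped here, and what remains equals $1$ at $k=0$ and $e^X$ at $k=1$. Hence $\alpha_0=0$ and $E''+\alpha_1E=0$. In particular, the zeros of $E=e^XX_y$ are simple.

Now $X_y\to1$ as $y\to\pm\infty$, locally uniformly in the parameters. The number of zeros of $X_y$ is therefore constant on the connected set of parameters. Both $(\ln\tau(1))'$ and $(\ln\tau(0))'$ lie in $[0,\sum\nu_j]$, so there are no zeros when $\sum\nu_j<1$. Thus $X_y>0$ always. The function $X-y$ is bounded and its derivatives decay exponentially, which gives the claims about the range of $X$ and the decay of $u$.

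With $h=E'/E$ we have $\alpha_1=-h'-h^2$, that is, $(\p+h)(\p-h)\p w=zw$. Put
\begin{equation}\label{fN}
f=\frac{(\p-h)\p w}{k(k-1)},\qquad\text{so that}\qquad f_2=(k+1)w,\qquad \cL f=zf .
\end{equation}
The function $\hat f=e^{-\Theta}f$ has no poles at $k=0,1$, since $(\p-h)\p$ annihilates $1$ and $e^X$. It tends to $1$ as $k\to\infty$ and as $y\to-\infty$. Moreover $f$ satisfies relations of the form \eqref{res}.

\emph{The equation in $t$.} By \eqref{fN}, $(Ee^{ky}\hat f)'=(k+1)Ee^{ky}\tau(k)/\tau(0)$. We integrate this for $k=-1,0,1$ and fix the constants at $y=-\infty$. With $r=1/X_y$ the result is $e^{ky}\hat f=re^{kX}$ for these three values of $k$, and so $\cM(e^{ky}\hat f)=k^2e^{ky}\hat f$ at the zeros of $z$. Consider
$$\Phi=f_t-\frac\kappa z\Big(\cM-\frac23\Big)f=e^\Theta\Big[\hat f_t-\frac\kappa z\big(e^{-ky}\cM e^{ky}-k^2\big)\hat f\Big].$$
The bracket is regular at $k=0,\pm1$ and is $O(1/k)$ at infinity, so $\Phi=0$.

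Thus $\phi=f/r$ solves \eqref{laxx} with $u=X_t$. Put $Y=\kappa r^3+u_{xx}-u$. Cross-differentiation of \eqref{laxx} gives, in the variables $(x,t)$,
$$2Y_x\phi_x+Y_{xx}\phi=z\big((r^3)_t+u(r^3)_x+3u_xr^3\big)\phi .$$
The right side vanishes, because $r=1/X_y$ and $u=X_t$. Letting $k\to\infty$ gives $Y_x=0$, and letting $x\to-\infty$ gives $Y=\kappa$. Hence $q=\kappa r^3$ and $u$ solves \eqref{DP}.

\emph{The dressing factor.} Let $\sigma(k)=\prod_j(k-a_j)/(k+a_j)$, let $\psi(k)$ be the column built from \eqref{fN}, and put
\begin{equation}\label{gexp}
g_N=\frac1{\lambda^2}\sum_{z(k)=\lambda^3}\frac{\sigma(k)e^{-\Theta(k)}\psi(k)\,\ell(k)}{3k^2-1}.
\end{equation}
Then $g_Ne^{\Theta}v=\sigma\psi$ for all three roots, so \eqref{dress} holds. The $(i,m)$ entry of $g_N$ is $\lambda^{m-i}$ times a real rational function of $z$. This gives the first two reductions in \eqref{red}.

The sum is a sum of residues of $\sigma e^{-\Theta}\psi\ell/(z(k)-\lambda^3)$, so it is regular where roots coalesce. Since $e^{-\Theta}f_i\sim k^{i-1}$, we have $g_N(\infty)=\Id$. For $i>m$ each term of the rational function vanishes at $z=0$. Indeed, $f_2$ and $f_3$ contain the factor $k+1$, $e^{-\Theta}f_3$ vanishes at $k=0$, and $\ell$ supplies the factors $k(k-1)$ and $k-1$. Hence $g_N$ is regular at $\lambda=0$.

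The remaining poles come from the simple poles of $\sigma\psi$ at $-a_j$ and $-b_j$, which both lie over $z=\lambda_j^3$. By \eqref{res}, both residues are multiples of $\psi(-a_j)$. This proves \eqref{gN}, with $\mathcal A_j$ equal to $\psi(-a_j)$ times a constant linear combination of the rows $e^{-\Theta}\ell$ at $-a_j$ and $-b_j$. Finally, $K=g_N^\sharp g_N$ satisfies $K_y=[L_0,K]$ and tends to $\sigma(-L_0)\sigma(L_0)=\Id$ as $y\to-\infty$. By Lemma \ref{vac}, $K=\Id$.
\end{proof}

\subsection{General dressing factor}\label{gen}

We now start from an arbitrary factor and convert it into a differential operator, in the manner of Burchnall and Chaundy \cite{BC}. In this subsection $y$ ranges over any open interval.

\begin{lemma}\label{poly}
If the first equation in \eqref{dress} has a non-zero rational solution, then there is a real polynomial $p=k^n+p_1k^{n-1}+\dots+p_n$, with smooth coefficients, such that $f=e^{ky}p$ solves $\cL f=z(k)f$. Moreover $U=-1-3p_1'$. If both equations in \eqref{dress} hold, then $p$ can be chosen so that also
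\begin{equation}\label{pt}
(k^3-k)p_t=\kappa\big(e^{-ky}\cM e^{ky}-k^2\big)p,\qquad r^2=1+p_{1,t}/\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Clear the denominator of $g$. The column $ge^{\Theta}v$ solves the Lax pair and is not identically zero. Its first entry determines the other two, so it is not identically zero either. This entry has the form $e^\Theta(P_0+\lambda P_1+\lambda^2P_2)$, with $P_i$ polynomial in $k$.

The equations \eqref{lax} are real and contain only $\lambda^3$. So the real and imaginary parts of each $P_i$, taken coefficientwise, give solutions. Choose a non-zero one, of degree $n$. The coefficient of $k^{n+2}$ in the $y$-equation and that of $k^{n+3}$ in the $t$-equation show that its leading coefficient is constant. The next coefficients give the formulas for $U$ and $r^2$.
\end{proof}

Fix $t$ and let $\cD=\p^n+p_1\p^{n-1}+\dots+p_n$. Then $f(y,k)=\cD e^{ky}$ and $\cL\cD=\cD\cL_0$. Taking formal adjoints gives $\cD^*\cL=\cL_0\cD^*$, so $\cD^*\cD$ commutes with $\cL_0$. It therefore has constant coefficients, since the highest non-constant one would contribute to the commutator. Thus
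$$\cD^*\cD=R(\p),$$
where $R$ is a real even polynomial of degree $2n$. The space $V=\ker\cD$ has dimension $n$ and is invariant under $\cL_0$ and complex conjugation. It lies in $\ker R(\p)$, so it consists of exponential polynomials. In terms of a basis of $V$, each $p_j$ is a minor divided by the Wronskian.

\begin{lemma}\label{bil}
We have $B(f(\cdot,k),f(\cdot,-k))=(3k^2-1)R(k)$. If $V$ contains $e^{by}-\gamma e^{ay}$ and $e^{-by}-\tilde\gamma e^{-ay}$, where $0<a<b$ and $\gamma\tilde\gamma\neq0$, then
\begin{equation}\label{lag}
R'(b)+\gamma\tilde\gamma R'(a)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives a bilinear differential expression $S$ with
$$\cD F\cdot\cD G-F\,R(\p)G=S(F,\cD G)' .$$
Take $F=e^{ky}$ and $G=e^{ly}$. Note that a function $e^{(k+l)y}Q(y,k,l)$, with $Q$ polynomial in $k$ and $l$, can be independent of $y$ only if it is zero. So the last identity and \eqref{B} integrate, with no constants, to
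$$B(\cD F,\cD G)=(k^2-kl+l^2-1)R(l)e^{(k+l)y}+(z(k)+z(l))S(F,\cD G),$$
$$S(G,\cD F)-S(F,\cD G)=\frac{R(l)-R(k)}{k+l}\,e^{(k+l)y}.$$
The first formula with $l=-k$ is the first claim. In the second formula, the left side vanishes on $V\times V$. For zeros $k,l$ of $R$, the right side is $-R'(k)$ if $l=-k$ and zero otherwise. Since $R$ vanishes at $\pm a$ and $\pm b$, bilinearity gives \eqref{lag}.
\end{proof}

\subsection{Location of the discrete spectrum}\label{loc}

Here $t$ is fixed and $h$ is any real smooth function \emph{on the whole line} for which a polynomial $p$ as in Lemma \ref{poly} exists. After dividing out its $y$-independent factors, we may assume that $p$ is \emph{reduced}. This means that $f(\cdot,k)\not\equiv0$ for every $k$, or equivalently that $V$ contains no exponential $e^{ky}$.

The reflection
\begin{equation}\label{refl}
h(y)\mapsto-h(-y),\qquad f(y,k)\mapsto(-1)^nf(-y,-k)
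\end{equation}
preserves these assumptions and leaves $R$ unchanged. The next lemma takes the place of a decay hypothesis.

\begin{lemma}\label{bdd}
There are $\varepsilon>0$ and a sequence $y^{(m)}\to-\infty$ such that $h$, $h'$, and each $p_j$ with its first two derivatives, are uniformly bounded on the intervals $|y-y^{(m)}|\le\varepsilon$. The same holds at $+\infty$.
\end{lemma}

\begin{proof}
The translates $\{F(\cdot-m):F\in V\}$ lie in the compact Grassmannian of $n$-dimensional subspaces of $\ker R(\p)$. Along a subsequence they converge to a subspace whose Wronskian has no zero on some interval $|y-y_*|\le2\varepsilon$. Put $y^{(m)}=y_*-m$. Then the $p_j$ and their derivatives, and hence $U$, are uniformly bounded for $|y-y^{(m)}|\le2\varepsilon$.

If $|h|$ were large at a point of the middle half of such an interval, the solution of $2h'=h^2+U$ would blow up within distance $\varepsilon$, on one side or the other. So $h$ and $h'$ are bounded there.
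\end{proof}

For a vector $\mathbf F$ with non-zero components put
$$\eta_1=F_2/F_1,\qquad \eta_2=F_3/F_2,\qquad \eta_3=zF_1/F_3,\qquad \theta_i=\arg\eta_i .$$
For $\im z>0$ let $\cK_z$ be the set of vectors with
$$\theta_1,\theta_2,\theta_3>0,\qquad \theta_1+\theta_2+\theta_3=\arg z\in(0,\pi).$$
It is open, non-empty, and invariant under multiplication by non-zero scalars.

\begin{lemma}\label{cone}
For all $k\in\Omega$ and $y\in\R$, both $\mathbf f(y,k)$ and $(f_1,-f_2,f_3)(y,-k)$ belong to $\cK_{z(k)}$.
\end{lemma}

\begin{proof}
We first show that $\cK_z$ is invariant under \eqref{cyc} for increasing $y$. Suppose that a solution $\mathbf F$ lies in $\cK_z$ on $[\alpha,\beta)$. Each $\eta_i$ differs from $F_i'/F_i$ by a smooth real function, so
$$\theta_i'=\im\eta_{i+1}-\im\eta_i\ge-|\eta_i|\theta_i\qquad(\eta_4=\eta_1).$$
If $F_i(\beta)=0$, this zero has order one or two. Then $\theta_i\to\pi$ as $y\uparrow\beta$, which contradicts $\theta_i<\arg z$. Hence the $\eta_i$ are bounded up to $\beta$, and the inequality gives $\theta_i(\beta)>0$. This proves the invariance.

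Let $k=k_1\in\Omega$, and let $k_2,k_3$ be the other roots. Excluding finitely many $k$, we assume that $R(k_i)\ne0$ for all $i$. Then $\cD$ is injective on the span of the $e^{k_iy}$. So the matrix $\Pi(y)$ with columns $e^{-k_iy}\mathbf f(y,k_i)$ is invertible, and its determinant is constant by Liouville's formula. By Lemma \ref{bdd} we may assume that $\Pi(y^{(m)})$ converges to an invertible matrix $\Pi_\infty$.

Choose $\mathbf e\in\cK_z$ such that the first component of $\Pi_\infty^{-1}\mathbf e$ is non-zero. The solution which equals $\mathbf e$ at $y^{(m)}$ is a scalar multiple of
$$\mathbf f(y,k_1)+\sum_{i=2,3}O\big(e^{(k_1-k_i)y^{(m)}}\big)\,\mathbf f(y,k_i).$$
It lies in $\cK_z$ for $y\geq y^{(m)}$. Since $\re k_1>\re k_i$, it follows that $\mathbf f(y,k)$ is in the closure of $\cK_z$.

For fixed $y$, the ratios $\eta_i$ of $\mathbf f(y,k)$ are rational in $k$, and $\eta_i\sim k$ at infinity. We have shown that $\im\eta_i\ge0$ on $\Omega$, apart from finitely many points. By the open mapping theorem, $\eta_i$ maps all of $\Omega$ into the open upper half-plane. The identity for $\sum\theta_i$ extends by continuity. Since $p$ is reduced, $\mathbf f(y,k)\ne0$, and so none of its components vanishes. This proves the first claim, and the second follows from \eqref{refl}.
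\end{proof}

\begin{lemma}\label{zeros}
$R$ has no zeros in $\Omega\cup(1,\infty)$, and its zeros on $\p\Omega\setminus\{1\}$ are simple.
\end{lemma}

\begin{proof}
Let $\tilde{\mathbf f}=(f_1,-f_2,f_3)(y,-k)$, with angles $\tilde\theta_i$. By Lemma \ref{bil},
$$(3k^2-1)R(k)=T_1+T_2+T_3,\qquad T_i=f_i\tilde f_{4-i}.$$
On $\Omega$, the numbers $T_i/T_1$ have the arguments
$$\chi_1=0,\qquad \chi_2=\theta_1-\tilde\theta_2,\qquad \chi_3=\theta_1+\theta_2-\tilde\theta_1-\tilde\theta_2 .$$
By Lemma \ref{cone},
\begin{equation}\label{spread}
|\chi_i-\chi_j|<\arg z<\pi .
\end{equation}
So the $T_i$ lie in an open half-plane and $R(k)\neq0$.

Let $k_0\in\p\Omega\setminus\{1\}$ be a zero of $R$. As $z(k_0)\ne0$, the components of $\mathbf f(\cdot,\pm k_0)$ have isolated zeros. Fix a $y$ at which none of them vanishes. The $\chi_i$ then extend continuously to $k_0$, where $|\chi_i-\chi_j|\le\arg z(k_0)$. Three non-zero numbers with arguments in an interval of length at most $\pi$ can add up to zero only if the length is $\pi$, all the arguments are endpoints, and both endpoints occur. This excludes $k_0>1$, where $\arg z=0$.

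Let $T_+$ be the sum of the terms whose argument at $k_0$ is the upper endpoint, and $T_-$ the sum of the others. One of these sums has a single term. So \eqref{spread} gives $\im(T_+/T_-)>0$ in $\Omega$ near $k_0$. Hence the holomorphic function
$$1+T_+/T_-=(3k^2-1)R(k)/T_-$$
vanishes at $k_0$ and has positive imaginary part in $\Omega$ near $k_0$. A function with a zero of order $m$ cannot have positive imaginary part in a sector of opening greater than $\pi/m$. Therefore $m=1$ if $k_0\ne s$, and $m\le2$ if $k_0=s$. In the second case the factor $3k^2-1$ accounts for one order.
\end{proof}

\subsection{Classification at a fixed time}

\begin{theorem}\label{instant}
Let $X$ be a smooth map of $\R$ onto $\R$ with $X'>0$, and let $h=X'+X''/X'$. If the equation $g_y=Lg-gL_0$ has a non-zero solution rational in $\lambda$, then $X$ is given, up to an additive constant, by \eqref{X} with $t=0$ and some $N\ge0$.
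\end{theorem}

\begin{proof}
Take a reduced polynomial $p$. We determine $V$ in four steps.

\emph{Step 1: the value $z=0$.} At $z=0$ every solution of \eqref{cyc} has $f_3=cE$ and $f_2=ce^X+c'$. If $c=c'=0$, then $f_1=c''/E$.

For $k=-1$, Lemma \ref{bdd} gives $f_2\to0$ along a sequence $y\to+\infty$, on which $e^X\to\infty$. So $c=c'=0$ and
\begin{equation}\label{minus}
\mathbf f(y,-1)=(c''/E,\,0,\,0),\qquad c''\neq0 .
\end{equation}
For $k=1$ we have $\mathbf f=O(e^y)$ on the intervals of Lemma \ref{bdd} at $-\infty$, so $c'=0$. If also $c=0$, then $E$ would be bounded below on these intervals. This is impossible, since $\int_{-\infty}^0E\,dy=e^{X(0)}$. Hence $f_3(y,1)$ is a non-zero multiple of $E$, and Lemma \ref{bil} gives $R(\pm1)\ne0$.

\emph{Step 2: the eigenspaces of $\cL_0$ in $V$.} Let $\mathcal E_k$ be the space of polynomial multiples of $e^{ky}$ in $\ker R(\p)$. Its dimension is the order of the zero of $R$ at $k$. The space $V$ is the direct sum of generalised eigenspaces $V_z$ of $\cL_0$, and $V_z\subset\bigoplus_{z(k)=z}\mathcal E_k$. If $k\neq\pm s$, the only eigenvectors of $\cL_0$ in $\mathcal E_k$ are the multiples of $e^{ky}$. Since $p$ is reduced, it follows that
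\begin{equation}\label{triv}
V\cap\mathcal E_k=0\qquad(k\ne\pm s).
\end{equation}

Suppose that $z$ is non-real or zero. By Lemma \ref{zeros}, Step 1 and the symmetries of $R$, neither the root with the largest real part nor the root with the smallest real part is a zero of $R$. Hence $V_z=0$ by \eqref{triv}.

Now let $z<0$. The root below $-1$ is not a zero of $R$, and there are three cases.

(i) $z=-z_c$. Then $V_z\subset\mathcal E_s\subset\mathbb Ce^{sy}$ by Lemma \ref{zeros}, so $V_z=0$.

(ii) $z<-z_c$. Let $k_0\in\p\Omega$ and $\bar k_0$ be the complex roots. By Lemma \ref{zeros}, $V_z$ lies in the span of $e^{k_0y}$ and $e^{\bar k_0y}$. If $V_z\ne0$, it contains a function $\im(ce^{k_0y})$ with $c\ne0$, and then $cf(y,k_0)$ is real. Take an interval of $y$ on which $f(y,k_0)\neq0$, and parametrise $\p\Omega$ near $k_0$ by the real variable $z$, with $\dot k=dk/dz\neq0$.

By Lemma \ref{cone}, $\im(f'/f)=\im\eta_1\ge0$ along $\p\Omega$, with equality at $k_0$. Its derivative in $z$ therefore vanishes at $k_0$, which means that $\im(\dot kf_k/f)$ is a constant $\mu$ on our interval. As $\cD$ and $cf$ are real, this says that $\cD$ annihilates
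$$\im\big(c\dot k\,ye^{k_0y}\big)-\mu\re\big(ce^{k_0y}\big)$$
on the interval. So does $R(\p)$, and $k_0$ is a multiple zero of $R$. This contradicts Lemma \ref{zeros}, and hence $V_z=0$.

(iii) $-z_c<z<0$. Let $a<b$ be the positive roots. Since $\dim\mathcal E_b\le1$ and $V\cap\mathcal E_a=0$, we have $\dim V_z\le1$. If $V_z\ne0$, it is spanned by an eigenvector $e^{by}-\gamma e^{ay}$, with $\gamma$ real and non-zero.

These arguments for $z<0$ use only the assumptions of Section \ref{loc}, so the case $z>0$ follows from \eqref{refl}.

\emph{Step 3: pairing.} We now know that $V$ has a basis
$$e^{by}-\gamma e^{ay}\quad(\nu\in\mathcal N),\qquad e^{-by}-\tilde\gamma e^{-ay}\quad(\nu\in\tilde{\mathcal N}),$$
where $\mathcal N,\tilde{\mathcal N}$ are finite subsets of $(0,1)$ and $a,b$ are given by \eqref{ab}. As $y\to\pm\infty$, each basis function is dominated by one exponential. So $p$ converges, with its derivatives, to
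$$p_+(k)=\prod_{\mathcal N}(k-b)\prod_{\tilde{\mathcal N}}(k+a),\qquad p_-(k)=\prod_{\mathcal N}(k-a)\prod_{\tilde{\mathcal N}}(k+b).$$
From $\cD^*\cD=R(\p)$ we get $R(k)=p_+(k)p_+(-k)=p_-(k)p_-(-k)$. Comparing the zeros in $(s,1)$ gives $\mathcal N=\tilde{\mathcal N}=\{\nu_1<\dots<\nu_N\}$, and
$$R(k)=\prod_j(k^2-a_j^2)(k^2-b_j^2).$$
By \eqref{lag}, each $\tilde\gamma_j$ is determined by $\gamma_j$ and $\nu_1,\dots,\nu_N$.

\emph{Step 4: signs.} For large $y$, the polynomial $p(y,\cdot)$ has a simple real zero $k_j(y)$ which tends to $b_j$. The function $\eta_1=k+h+p_y/p$ has residue $-k_j'(y)$ there. Its imaginary part is positive just above the real axis, so $k_j'\ge0$. Hence $k_j(y)\le b_j$, and $p(y,b_j)\,p_+'(b_j)\ge0$ for large $y$. On the other hand $p(y,b_j)=\gamma_je^{-\nu_jy}p(y,a_j)$, and $p(y,a_j)\to p_+(a_j)\ne0$. Therefore
$$\gamma_j\,p_+(a_j)\,p_+'(b_j)>0 .$$
Thus $V$ is determined by the numbers $\nu_j$ and $|\gamma_j|$.

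Consider now the soliton \eqref{X} with these $\nu_j$, at $t=0$. For it, $\hat f\prod_j(k-a_j)(k+b_j)$ is a polynomial as in Lemma \ref{poly}. Its limits as $y\to\pm\infty$ are $p_\pm$, which have no common zero, so it is reduced and Steps 1--4 apply to it. By \eqref{res}, its constant $|\gamma_j|$ is $e^{\nu_jy_j}$ times a positive number that depends only on $\nu_1,\dots,\nu_N$. We can therefore choose $y_1,\dots,y_N$ so that the soliton has the same space $V$, and hence the same operator $\cD$.

By \eqref{minus}, $\cD$ determines $E$ up to a constant factor. So it determines $X=\ln\int_{-\infty}^yE$ up to an additive constant.
\end{proof}

\subsection{Bounded solutions}

For a solution which does not decay, $y$ might range over only a part of the line, lying between singularities of the dressing formulas. The time evolution excludes this.

\begin{theorem}\label{main}
Let $I$ be an open interval and let $u$ be a bounded smooth solution of \eqref{DP} on $\R\times I$ with $q>0$. Then $u$ has a rational dressing factor if and only if it is an $N$-soliton, $N\ge0$. In that case its rational dressing factors are exactly the matrices
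$$g=g_N(y,t,\lambda)\,K(\lambda),$$
where $K$ is non-zero, rational, and commutes with $L_0$.
\end{theorem}

\begin{proof}
Theorem \ref{Nsol} shows that the $N$-solitons have these factors. Conversely, suppose that $u$ has a rational dressing factor $g$, and take $p$ as in \eqref{pt}.

\emph{The range of $y$.} The function $y$ is constant along the curves $dx/dt=u$. As $u$ is bounded, these curves exist throughout $I$, so the range of $y(\cdot,t)$ does not depend on $t$. Suppose that it has a finite endpoint, which we place at $y=0$.

Choose the basis of $V$ with fixed Cauchy data at an interior point. Its elements solve $R(\p)F=0$, whose coefficients and initial data are smooth in $t$. They are therefore entire in $y$ and smooth in $t$. So each $p_j$ is a quotient of two such functions, and by \eqref{pt} the same is true of $r^2$. The order of vanishing of such a function at $y=0$ is constant near any time at which it is minimal. After shrinking $I$ finitely many times, we thus have Laurent expansions with coefficients smooth in $t$,
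$$p=y^\mu\big(c(t,k)+O(y)\big),\qquad r^2=y^m\big(c_0(t)+O(y)\big),$$
where $c(t,\cdot)$ is a non-zero polynomial and $c_0(t)\neq0$.

Since $|X|\to\infty$ as $y\to0$, the function $1/r$ is not integrable there, and so $m\ge2$. It follows that
$$e^{-ky}\cM e^{ky}p=y^\mu\big(\beta(t)c(t,k)+O(y)\big),$$
where $\beta=c_0(\mu-1)^2$ if $m=2$ and $\beta=0$ if $m>2$. The leading term of \eqref{pt} is then
$$(k^3-k)\,c_t=\kappa(\beta-k^2)\,c .$$
Shrink $I$ again so that $c$ has constant orders of vanishing at $k=0$ and at $k=1$. At both points the left side vanishes to a higher order than $c$. This forces $\beta=0$ and $\beta=1$, a contradiction. Hence $y$ ranges over $\R$.

\emph{Identification of $u$.} Fix $t_0\in I$. By Theorem \ref{instant}, there is an $N$-soliton $\tilde u$ with the same momentum as $u$ at time $t_0$. At that time $u-\tilde u$ is bounded and is annihilated by $1-\p_x^2$, so it is zero.

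The function $u$ is bounded and $u_{xx}<u+\kappa$, so $u_x$ is bounded. Put $\mathcal P[u]=\frac12e^{-|x|}*(\frac32u^2+3\kappa u)$. Equation \eqref{DP} says that $u_t+uu_x+\mathcal P[u]_x$ is a combination of $e^{\pm x}$ with coefficients depending on $t$. Its integral over any bounded time interval is bounded in $x$, so it vanishes. Hence
$$(\p_t+u\p_x)(u-\tilde u)=-(u-\tilde u)\tilde u_x-(\mathcal P[u]-\mathcal P[\tilde u])_x .$$
The right side is bounded by a constant times $\sup_x|u-\tilde u|$. Gronwall's inequality along the curves $dx/dt=u$ gives $u=\tilde u$.

Finally, $K=g_N^{-1}g$ satisfies $K_y=[L_0,K]$ and $K_t=[M_0,K]$. By Lemma \ref{vac} it depends only on $\lambda$ and commutes with $L_0$.
\end{proof}

The last statement concerns breaking. It applies to factors normalised as in \cite{CI}, and needs no boundedness.

\begin{corollary}
Let $X(y,t)$, with $X_y>0$, parametrise a smooth solution of \eqref{DP} with $q=\kappa X_y^{-3}$ on an open set $\mathcal O$. Assume that $\mathcal O$ meets each line $y=\mathrm{const}$ in an interval containing $t_0$. Suppose that the solution has a rational dressing factor $g$ which is regular and invertible at $\lambda=0$, with $g(\infty)=\Id$. If $X(\cdot,t_0)$ maps $\R$ onto $\R$, then the solution is an $N$-soliton throughout $\mathcal O$.
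\end{corollary}

\begin{proof}
By Theorem \ref{instant}, $X$ agrees at $t_0$ with the map $X_N$ of an $N$-soliton. Let $M_N$ be the time matrix of this soliton. By Lemma \ref{vac}, $K=g_N^{-1}g|_{t=t_0}$ depends only on $\lambda$ and commutes with $M_0$. It is regular and invertible at $\lambda=0$, and $K(\infty)=\Id$.

The rational matrix $G=gK^{-1}g_N^{-1}$ solves $G_t=MG-GM_N$ and equals $\Id$ at $t_0$. So it has no poles at $\lambda\neq0$. It is also regular at $0$ and equals $\Id$ at infinity. Thus $G=\Id$ and $M=M_N$. The entry $M_{13}$ shows that $X-X_N$ depends only on $t$, and the relation $u-u_{xx}+\kappa=\kappa X_y^{-3}$ shows that it is constant.
\end{proof}

\section{Discussion}

Theorem \ref{main} shows that the rank one ansatz \eqref{gN} of \cite{CI} is complete among rational dressing factors. In a factor that gives a bounded solution with $q>0$, residues of higher rank, six-pole orbits, complex poles and multiple poles can come only from $K(\lambda)$, which has no effect on $u$. In particular, rational dressing of the zero solution produces no breathers, positons, periodic waves or rational solitons in this class. The admissible wave numbers $0<\nu_j<1$ are those conjectured in \cite{BMS} for general decaying data.

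The explicit dressing formulas are analytic in $(y,t)$ away from their singularities. By the Corollary, such a formula either gives an $N$-soliton, or fails at \emph{every} time to give a diffeomorphism $X(\cdot,t)$ of the line. So it cannot describe a wave that is regular before, or after, a breaking time. We have not studied whether the multivalued formulas can be cut into weak solutions.

Some growth condition is necessary in Theorem \ref{main}. Take $N=1$ and replace $e^{\xi_1}$ by $-e^{\xi_1}$. The identities of Section \ref{sol} are rational in $e^{\xi_1}$, so they persist. With $\rho=\rho_1(1)\in(0,1)$ we obtain
$$X=y+\ln\frac{\rho e^{\xi_1}-1}{e^{\xi_1}-1},\qquad X_y=1+\frac{\nu_1}{\rho e^{\xi_1}-1}-\frac{\nu_1}{e^{\xi_1}-1}>1$$
on the half-line $\rho e^{\xi_1}>1$, which $X$ maps onto $\R$. This is a smooth dressed solution on $\R^2$ with $q>0$, and $|u|$ grows like $e^{-x}$ as $x\to-\infty$.

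Our results do not cover momenta that change sign, factors with infinitely many poles, or the dressing of non-zero solutions. The invariance of the cone $\cK_z$ holds for every real $h$, so it may be useful for the last two problems.

\end{document}
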